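\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tran}{Tran}
\DeclareMathOperator{\Norm}{Norm}
\DeclareMathOperator{\Res}{Res}
\newcommand{\tG}{\widetilde G}
\newcommand{\tM}{\widetilde M}
\newcommand{\tw}{\tilde w}
\newcommand{\tm}{\tilde m}
\newcommand{\OO}{\mathcal O}
\newcommand{\II}{\mathcal I}
\newcommand{\GG}{\mathcal G}
\newcommand{\PP}{\mathcal P}
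\newcommand{\bs}{\backslash}
\newcommand{\ol}{\overline}

\title{Characters of intertwining operators and stable transfer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P=MN$ be a parabolic subgroup of a reductive $p$-adic group $G$. We express the character of a standard intertwining operator as an integral of a twisted character of $M$ over a subvariety of $P\bs G$. This yields closed formulas for the characters of cyclic automorphic inductions to $\GL_n$, and for stable characters of a classical group in terms of those of its elliptic endoscopic groups. A companion formula on the Whittaker model gives Langlands' stable transfer, as an explicit integral operator, for cyclic base change, for cyclic automorphic induction, and for the lift from a classical group to $\GL_n$. There is no restriction on the rank, on the ramification, or on $p$.
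\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a $p$-adic field $F$, a reductive $F$-group $G$, and a parabolic subgroup $P=MN$. A standard intertwining operator is an integral over $N$, and the Bruhat decomposition turns it into an integral of matrix coefficients of $M$. For classical groups, Goldberg and Shahidi \cite{GS} recognized the norm map of twisted endoscopy in this change of variables, and Mitra and Spallone \cite{MS} found the corresponding decomposition of measures. The purpose of that program is to see functoriality inside the operator. Its method is to take the residue at $0$. The residue is one number, which is meant to detect whether one given representation is a lift of another (see \cite{Li}). In this paper we take the trace instead. The trace is a function, and it computes the character of the lift.

This bears on a problem of Langlands \cite{La2}. Given a map of $L$-groups ${}^LH\to{}^LG$, he asks for an integral operator, independent of the parameter, which carries each stable tempered character of $H$ to the stable character of its lift. These \emph{stable transfer} operators are the local input to Beyond Endoscopy. They differ from endoscopic transfer, whose output is an unstable or a twisted character. Sunohara \cite{Su} proved, by Paley--Wiener theorems, that the dual operators on test functions exist. Geometric formulas are scarce. Apart from elementary cases such as Levi subgroups, we know of the Gelfand--Graev formula for tori in $\SL_2$ (\cite{GGP}, \cite{La2}, \cite{Sa}), Johnstone's formula for the unramified elliptic torus in $\SL_\ell$ and $\GL_\ell$, with $\ell$ an odd prime and $p>2\ell$ \cite{Jo}, and the work \cite{JL} on symmetric powers of $\GL_2$.

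We begin with the simplest case of our results. Let $E/F$ be cyclic of degree $n\geq2$, and let $\sigma$ generate its Galois group. Let $\chi$ be a unitary character of $E^\times$, and $\pi$ the representation of $\GL_n(F)$ whose Langlands parameter is induced from $\chi$. Its character $\Theta_\pi(g)$ vanishes unless $\det g$ is a norm from $E$.

\begin{thm}\label{closed}
Let $g\in\GL_n(F)$ be regular elliptic, with $\det g$ a norm from $E$. Choose $h\in\GL_n(E)$ so that $h\,\sigma(h)\cdots\sigma^{n-1}(h)$ is conjugate to $g$. For $v\in E^n$ put $\eta v=h\,\sigma(v)$ and
\[
D(v)=\det(v,\eta v,\dots,\eta^{n-1}v).
\]
Then, with $v=(1,x)$, we have
\[
\Theta_\pi(g)=\prod_{i=1}^{n-1}\gamma\Big(0,\frac{\chi\circ\sigma^i}{\chi},\psi_E\Big)\cdot\chi(\det h)\,|\det h|_E^{\frac{n-1}2}
\int_{E^{n-1}}\chi\Big(\frac{\sigma(D(v))}{D(v)}\Big)\frac{dx}{|D(v)|_E}.
\]
\end{thm}

Here $dx$ is self-dual for the additive character $\psi_E$. The function $D$ has no zero on $\mathbb P^{n-1}(E)$, so the integral is a finite sum. The extension may be wildly ramified and $\chi$ is arbitrary. By contrast, the character formulas of \cite{AS} require tameness.

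Theorem \ref{closed} comes from Theorem \ref{general}, which computes the character of a standard intertwining operator on any reductive group, twisted or not. That theorem also gives a reducibility criterion, and the characters of the constituents of an induced representation. Theorem \ref{cyclic} extends Theorem \ref{closed} to induction from $\GL_m(E)$. Theorem \ref{forms} treats classical groups: the stable character attached to $\phi_1\oplus\phi_2$ is an integral, over a Grassmannian, of the stable characters attached to $\phi_1$ and $\phi_2$. In all of these formulas a gamma factor stands in front of the integral.

Our second main result has no such factor, and so answers Langlands' question as he posed it. Let $G=\GL_n(L)$, with $L/F$ finite. Write $U$ for its upper unipotent subgroup, $\psi_U$ for the standard generic character, $\PP$ for the mirabolic subgroup, and $K=\GL_n(\OO_L)$. For a function $\Phi$ on $G$ put
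\begin{equation}\label{Gop}
\GG\Phi(g)=\int_{U\bs\PP}\int_U^{\rm st}\int_K\Phi\big(u\cdot pk\,g\,(pk)^{-1}\big)\,\ol{\psi_U(u)}\,dk\,du\,dp.
\end{equation}
The measures, and the stable integral over $U$, are described in Section \ref{whit}.

\begin{thm}\label{kernel}
Let ${}^LH\to{}^LG$ be one of the following:
\begin{enumerate}
\item[(A)] the standard lift from a quasisplit special orthogonal, symplectic or unitary group;
\item[(B)] base change along a cyclic extension;
\item[(C)] automorphic induction along a cyclic extension.
\end{enumerate}
Let $\phi$ be a tempered parameter for $H$, with stable character $S\Theta_\phi$, and let $\pi_\phi$ be its lift to $G$. Then, almost everywhere on $G$,
\[
\Theta_{\pi_\phi}=\GG\big(\Tran S\Theta_\phi\big).
\]
\end{thm}

Here $\Tran$ is twisted endoscopic transfer, a finite sum against explicit transfer factors. For $n=2$, case (C) is the Gelfand--Graev formula. There is also an inverse formula. It gives the stable transfer from each elliptic endoscopic group of a classical group.

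Theorem \ref{kernel} can be iterated. We deduce that the character of \emph{every} supercuspidal representation of $\GL_n(F)$ is obtained from a character of the multiplicative group of a field by finitely many such integrals and extractions of roots (Theorem \ref{all}). No roots are needed when the parameter has nilpotent projective image, in particular when this image is a $p$-group. We have no closed rule for choosing the roots, and hence no kernel for a general non-Galois extension.

Several ingredients are old. Twisted characters were computed from the kernel of an intertwining operator in rank one in \cite{La1} and \cite{LL}, and for some small representations in \cite{FK} and \cite{FZ}. The varieties of Section \ref{mainsec} are versions of those of Deligne and Lusztig, and Theorem \ref{closed} is a $p$-adic counterpart of their relation with Shintani descent \cite{DM}. The passage through Bessel distributions in Section \ref{kersec} is akin to Sakellaridis' proof \cite{Sa} of the Gelfand--Graev formula. The endoscopic character identities are quoted, not reproved.

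The paper is arranged as follows. Section \ref{prelim} collects what we quote. Section \ref{mainsec} proves the general integration formula. Sections \ref{classsec} and \ref{cycsec} compute its Jacobian and its normalization in the classical and the cyclic case. Section \ref{kersec} proves Theorem \ref{kernel}. Section \ref{final} treats supercuspidal characters and two examples.

\section{Preliminaries}\label{prelim}

\subsection{Notation}
The field $F$ is a finite extension of $\mathbb Q_p$, with a nontrivial additive character $\psi$. For $E/F$ finite put $\psi_E=\psi\circ\tr_{E/F}$. Matrix entries are integrated against the self-dual measure, and on $\GL_n(E)$ we use $|\det g|_E^{-n}\prod dg_{ij}$. The Grassmannian $\Gr_m$ of $m$-planes in $E^n$ carries the $\GL_n(\OO_E)$-invariant measure $dW$ which agrees with the additive measure on graphs of integral matrices. We drop the subscript from $|\cdot|_E$ when the field is clear. Induction is normalized, $\omega_\tau$ is the central character of $\tau$, and $\gamma(s,\tau\times\tau',\psi_E)$ is the Rankin--Selberg factor.

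Let $G^+$ be a reductive $F$-group with identity component $G$, and let $\tG$ be a component with an $F$-point. We allow $\tG=G$, and we use one letter for a variety and its $F$-points. Haar measure is carried from $G$ to $\tG$ by translation. An element of $\tG$ is \emph{regular} if it is semisimple and its connected centralizer in $G$ is a torus. We fix a special maximal compact subgroup $K$ of $G$, in good position relative to the Levi subgroups that occur.

An \emph{extension} of an irreducible representation $\pi$ of $G$ is a map $\tilde\pi$ from $\tG$ to invertible operators with $\tilde\pi(g\eta g')=\pi(g)\tilde\pi(\eta)\pi(g')$. Its character $\Theta_{\tilde\pi}$ is locally integrable, and locally constant on the regular set \cite{Cl}.

\subsection{Averaging over $K$}
The next two lemmas are Harish-Chandra's submersion principle \cite{HC}. We need it in twisted and uniform form, so we recall the proof.

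\begin{lemma}\label{subm}
If $\eta\in\tG$ is regular and $Q$ is a parabolic subgroup of $G$, then $(x,q)\mapsto x\eta x^{-1}q$ is a submersion from $G\times Q$ to $\tG$.
\end{lemma}

\begin{proof}
Put $c=x\eta x^{-1}$. After translation, the image of the differential is $(1-\Ad c^{-1})\mathfrak g+\mathfrak q$. Its orthogonal, for a nondegenerate $G^+$-invariant form, is the intersection of $\mathfrak g^c$ with the nilradical of $\mathfrak q$. This is zero, since $\mathfrak g^c$ consists of semisimple elements.
\end{proof}

\begin{lemma}\label{avg}
Let $\eta_0\in\tG$ be regular, and let $J_0$ be a compact open subgroup of $G$. There are a neighborhood $\mathcal U$ of $\eta_0$ and an open normal subgroup $J$ of $K$ with the following property. Let $I,I'$ be smooth representations of $G$, with $I$ generated by $I^{J_0}$. Let $A:\tG\to\Hom_{\mathbb C}(I,I')$ satisfy $A(g\eta g')=I'(g)A(\eta)I(g')$. Then the average $\ol A(\eta)$ of $A(k\eta k^{-1})$ over $k\in K$ is constant on $\mathcal U$, and has image in $(I')^J$.
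\end{lemma}

\begin{proof}
We may take $J_0$ normal in $K$. Let $P_0$ be a minimal parabolic subgroup. In the Cartan decomposition $G=KM_0^+K$, there is a compact open subgroup $Q_0$ of $P_0$ with $m^{-1}Q_0m\subset J_0$ for all $m\in M_0^+$. So $I$ is spanned by the $K$-translates of $Q_0$-fixed vectors. As $\ol A(\eta)$ commutes with $K$, it suffices to consider a $Q_0$-fixed vector $v$. Then $\ol A(\eta)v=A(f_\eta)v$, where $f_\eta$ is the image of the probability measure on $K\times Q_0$ under $(k,q)\mapsto k\eta k^{-1}q$. By Lemma \ref{subm}, $f_\eta$ is a test function on $\tG$ which is locally constant in $\eta$. Take $J$ fixing $f_{\eta_0}$ on the left.
\end{proof}

In particular $\ol{\tilde\pi}(\eta)$ has finite rank for regular $\eta$, and its trace is $\Theta_{\tilde\pi}(\eta)$.

\subsection{Whittaker functionals}\label{whit}
Let $G=\GL_n(L)$ and $\psi_U(u)=\psi_L(\sum u_{i,i+1})$. For generic $\tau_i$ on $\GL_{n_i}(L)$, let $\Omega$ be the Jacquet functional on $\tau_1\times\dots\times\tau_r$. It is formed from fixed $\psi_U$-Whittaker functionals on the $\tau_i$ and the permutation matrix which reverses the blocks. It is nonzero, and holomorphic in unramified twists \cite{CS}. Let
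\[
\mathcal M:\tau_1\times\dots\times\tau_r\to\tau_r\times\tau_1\times\dots\times\tau_{r-1}
\]
be the standard operator, also formed with a permutation matrix. Shahidi's formula for local coefficients \cite{Sh} states that
\begin{equation}\label{LC}
\Omega=\prod_{i<r}\omega_{\tau_r}(-1)^{n_i}\,\gamma(0,\tau_i\times\tau_r^\vee,\psi_L)\cdot\Omega\circ\mathcal M,
\end{equation}
as meromorphic functions of unramified twists.

Now let $\pi$ be irreducible and tempered, realized in its Whittaker model. By Bernstein \cite{Be2}, the integral
\begin{equation}\label{inner}
\langle W,W'\rangle=\int_{U\bs\PP}W(p)\ol{W'(p)}\,dp
\end{equation}
converges absolutely and is $G$-invariant. By Lapid and Mao \cite[Proposition 2.3, Lemma 4.4]{LM}, for a normalization of $du$ and $dp$ independent of $\pi$,
\begin{equation}\label{LM}
\int_U^{\rm st}\langle\pi(u)W,W'\rangle\,\ol{\psi_U(u)}\,du=W(1)\ol{W'(1)}.
\end{equation}
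The left side is the common value of the integrals over all sufficiently large compact open subgroups of $U$. How large they must be depends only on an open subgroup fixing $W$ and $W'$. These are the measures in \eqref{Gop}, and there $dk$ has mass one.

\subsection{Character identities}\label{ident}
Let $J_n$ be the antidiagonal matrix with $(i,n+1-i)$ entry $(-1)^{i-1}$. To each case of Theorem \ref{kernel} we attach an automorphism $\theta$ of $G=\GL_n(L)$, a character $\omega$, and a group $H$.
\begin{enumerate}
\item[(A)] $L=E$ is $F$ or a quadratic extension, with conjugation $x\mapsto\bar x$ (trivial if $E=F$). Here $\theta(g)=J_n\,{}^t\bar g^{-1}J_n^{-1}$ and $\omega=1$. The classical group $H$ is a simple twisted endoscopic datum.
\item[(B)] $L=E$ is cyclic over $F$. Here $\theta=\sigma$ generates the Galois group, $\omega=1$, and $H=\GL_n(F)$.
\item[(C)] $L=F$ and $\theta=1$. The kernel of $\omega$ is the norm group of a cyclic extension $E/F$ of degree $d$. Here $n=md$ and $H=\GL_m(E)$.
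\end{enumerate}
In each case $\theta$ preserves $U$ and $\psi_U$. Let $\pi$ be irreducible and tempered, with $\pi\circ\theta\cong\pi\otimes\omega$. Then
\[
(\II W)(g)=\omega(\det g)\,W(\theta^{-1}(g))
\]
is an automorphism of its Whittaker model. By Schur's lemma it is a multiple of a unitary operator. It has finite order, so it is unitary. Write $\Theta_\pi^\II$ for the locally integrable function representing $f\mapsto\tr(\pi(f)\II)$. In cases (A) and (B) we call $\tilde\pi(g\theta)=\pi(g)\II$ the \emph{Whittaker extension}.

For each tempered parameter $\phi$ of $H$ one has
\begin{equation}\label{ECR}
\Theta^\II_{\pi_\phi}(g)=\Tran S\Theta_\phi(g):=\sum_y\Delta(y,g)\,S\Theta_\phi(y).
\end{equation}
The sum is over the finitely many stable classes $y$ of $H$ corresponding to $g$. The factor $\Delta$ includes the discriminants, and does not depend on $\phi$.

In case (B) this is \cite[Theorem I.6.2]{AC}: the right side is $S\Theta_\phi(g\,\sigma(g)\cdots\sigma^{[E:F]-1}(g))$. In case (C) it is \cite{HH}, and the independence of $\phi$ is in \cite{HL} and \cite{HI}. For the compatibility of both with Langlands parameters see \cite{He}.

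In case (A) it is \cite[Theorem 2.2.1]{Ar} and \cite[Theorem 3.2.1]{Mok}, and $\Delta$ is computed in \cite{Wa2}. For $\SO_{2r}$ one takes $S\Theta_\phi$ invariant under the outer automorphism. Up to this automorphism the sum has at most one term, and almost every $y$ occurs. So $S\Theta_\phi$ is read off from $\Tran S\Theta_\phi$. The theorems of Arthur and Mok carry the hypothesis discussed in \cite{AGIKMS}, namely the twisted weighted fundamental lemma. So do our statements about $S\Theta_\phi$ in case (A). Our formulas for twisted characters of $\GL_n$ do not.

\begin{lemma}\label{holo}
In case {\rm(A)} or {\rm(B)}, let $I_s$ and $I'_s$ be induced from one-parameter families of unramified twists of tempered representations, with $I_0=I_0'$. Let $R(s):I_s\to I'_s$ be a rational family with $R(s)I_s(g)=I'_s(\theta(g))R(s)$ and $\Omega\circ R(s)=\Omega$. Then $R$ is regular at $0$, and $R(0)=\II$.
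\end{lemma}

\begin{proof}
The representation $I_0$ is irreducible. If $R$ had a pole, its leading coefficient would be bijective and would be annihilated by $\Omega\neq0$. So $R(0)$ exists. It fixes $\Omega$, so it is $\II$.
\end{proof}

\section{The character of an intertwining operator}\label{mainsec}

\subsection{The Levi part of a Bruhat cell}
Return to a general $\tG$. Let $P=MN$ be a parabolic subgroup of $G$, with opposite radical $\ol N$. Let $\tw\in\tG$ normalize $M$. Put
\[
\tM=\tw M,\qquad N_w=N\cap\tw\ol N\tw^{-1},\qquad C=P\tw P .
\]
Each $c\in C$ is uniquely $n\tw p$ with $n\in N_w$ and $p\in P$. Write $H_M$ and $H_P$ for Harish-Chandra's maps to $\mathfrak a_M$. We normalize $dk$ so that $\int_K\varphi=\int_{\ol N}\varphi$ whenever $\varphi(pg)=\delta_P(p)\varphi(g)$, and we take $dg=d_lp\,dk$.

\begin{defn}
Let $c=n\tw p$, and let $m$ be the Levi component of $p$. Put
\[
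\tm(c)=\tw m,\qquad \nu(c)=H_M(m),\qquad dc=\delta_P(p)^{1/2}\,d_lp\,dn .
\]
Write $C_\nu$ for the level sets of $\nu(\cdot)$.
\end{defn}

If $p_i\in P$ has Levi component $m_i$, then $\tm(p_1cp_2)=m_1\tm(c)m_2$. The map $c\mapsto p_1cp_2$ multiplies $dc$ by $\delta_P(p_1)^{1/2}\delta_P(p_2)^{-1/2}$. For a maximal parabolic subgroup of a classical group, the classical component of $\tm$ on $\ol N\cap C$ is, up to sign and inversion, the Goldberg--Shahidi map $\Norm$; see \cite[Lemma 1]{MS}.

\begin{lemma}\label{cell}
\begin{enumerate}
\item Each $C_\nu$ meets a compact subset of $\tG$ in a compact set.
\item Almost every element of $C$ is regular.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $c=n\tw p$ be bounded, with $\nu(c)$ fixed. Then $H_P$ is bounded at $\tw^{-1}n^{-1}\tw=pc^{-1}\tw$, which lies in $\ol N$. Since $H_P$ is proper on $\ol N$ \cite[II.3]{Wa1}, both $n$ and $p$ are bounded.

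For the second statement, choose a Borel subgroup $B\subset P$ over $\ol F$. The Zariski closure of $C$ contains the unique closed $B\times B$-orbit of $\tG$, which is the normalizer of $B$. This orbit contains regular elements. As $C$ is irreducible, its singular elements lie in a proper closed subvariety.
\end{proof}

\subsection{The fibres of conjugation}
Consider the map $K\times C\to\tG$ given by $(k,c)\mapsto k^{-1}ck$. By Lemma \ref{subm} it is a submersion over the regular set.

\begin{defn}
For regular $\eta\in\tG$ put
\[
X_\eta=\{Px\in P\bs G\mid x\eta x^{-1}\in C\}.
\]
Let $\mu_\eta$ be the image on $X_\eta$ of the fibre measure $dk\,dc/d\eta$. For $k\in K$ with $Pk\in X_\eta$, put $\nu_\eta(Pk)=\nu(k\eta k^{-1})$.
\end{defn}

The level sets of $\nu_\eta$ are compact and open in $X_\eta$, by Lemma \ref{cell}. The same lemma gives, for nonnegative or integrable $\Psi$,
\begin{equation}\label{disint}
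\int_K\int_C\Psi(k^{-1}ck,Pk)\,dc\,dk=\int_{\tG}\int_{X_\eta}\Psi(\eta,x)\,d\mu_\eta(x)\,d\eta .
\end{equation}

\subsection{The integration formula}
Let $\rho$ be an irreducible tempered representation of $M$, with an extension $\tilde\rho$ to $\tM$. We realize all the representations $I_\lambda=I_P(\rho_\lambda)$, for $\lambda\in\mathfrak a_{M,\mathbb C}^*$, on one space $I_K$ of functions on $K$. Write $\varphi_\lambda\in I_\lambda$ for the function extending $\varphi\in I_K$. For $\eta\in\tG$ put
\begin{equation}\label{Adef}
(A_\lambda(\eta)\varphi)(k)=\int_{N_w}\tilde\rho(\tw)\,\varphi_\lambda(\tw^{-1}n^{-1}k\eta)\,dn .
\end{equation}
This is a translation followed by the standard operator $J_{P|\tw P\tw^{-1}}$. Let $\mathcal D$ be the set of $\lambda$ with $\mathrm{Re}\langle\lambda,\alpha^\vee\rangle>0$ for all roots $\alpha$ in $N$ such that $\tw\alpha$ is in $\ol N$. The integral converges absolutely, in the weak sense, for $\lambda\in\mathcal D$, and it continues rationally \cite[IV.1, IV.2]{Wa1}. We have
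\[
A_\lambda(g\eta g')=I_{\tw\lambda}(g)\,A_\lambda(\eta)\,I_\lambda(g').
\]

\begin{thm}\label{general}
\begin{enumerate}
\item The function $\Phi(\lambda,\eta)=\tr\ol{A_\lambda}(\eta)$ is rational in $\lambda$. It is locally constant in the regular element $\eta$, uniformly in $\lambda$. For $f$ supported in the regular set, $\tr A_\lambda(f)=\int f(\eta)\Phi(\lambda,\eta)\,d\eta$.
\item For almost every $\eta$, and all $\lambda\in\mathcal D$,
\begin{equation}\label{main}
\Phi(\lambda,\eta)=\int_{X_\eta}\Theta_{\tilde\rho}\big(\tm(x\eta x^{-1})\big)\,e^{\langle\lambda,\nu_\eta(x)\rangle}\,d\mu_\eta(x).
\end{equation}
The integral over each level set of $\nu_\eta$ converges absolutely, and the right side means the absolutely convergent sum of these integrals.
\item If $\rho$ is a character, then \eqref{main} holds for every regular $\eta$, and the integral converges absolutely.
\end{enumerate}
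\end{thm}

\begin{proof}
All the $I_\lambda$ lie in one Bernstein block. So they are generated by their vectors fixed under one compact open subgroup \cite{Be1}. Lemma \ref{avg} therefore applies to all $A_\lambda$ at once. The trace of $A_\lambda(f)$ is unchanged when $f$ is conjugated by $K$. This proves (1).

Define $B_\nu(\eta)$ by \eqref{Adef}, with $\varphi_\lambda$ replaced by the product of $\varphi_0$ and the characteristic function of $\{H_P=\nu\}$. The integrand now has compact support, and $B_\nu(k\eta k')=I(k)B_\nu(\eta)I(k')$ for $k,k'\in K$. Let $f\in C_c^\infty(\tG)$. Then $A_\lambda(f)$ and all the $B_\nu(f)$ factor through one finite-dimensional space of fixed vectors. Hence
\begin{equation}\label{series}
\tr A_\lambda(f)=\sum_\nu e^{\langle\lambda,\nu\rangle}\tr B_\nu(f)\qquad(\lambda\in\mathcal D),
\end{equation}
and the series converges absolutely.

In the integral defining $B_\nu(f)\varphi(k)$, substitute $\tw^{-1}n^{-1}k\eta=pk'$. We find that $B_\nu(f)$ is the integral operator on $K$ with kernel
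\[
(k,k')\mapsto\int_{C_\nu}f(k^{-1}ck')\,\tilde\rho(\tm(c))\,dc .
\]
This kernel is locally constant. By Lemma \ref{cell}, each of its values is $\tilde\rho$ applied to a test function on $\tM$. The operator it defines on all vector-valued functions on $K$ has image in $I_K$. So its trace on $I_K$ is the integral of the trace along the diagonal:
\[
\tr B_\nu(f)=\int_K\int_{C_\nu}f(k^{-1}ck)\,\Theta_{\tilde\rho}(\tm(c))\,dc\,dk .
\]
This converges absolutely, because $\Theta_{\tilde\rho}$ is locally integrable and $\tm$ is the projection onto a factor. By \eqref{disint} it equals $\int f(\eta)b_\nu(\eta)\,d\eta$, where $b_\nu(\eta)$ is the integral of $\Theta_{\tilde\rho}(\tm(x\eta x^{-1}))$ over $\{\nu_\eta=\nu\}$. The latter converges absolutely for almost all $\eta$.

Now let $\mathcal U$ be a neighborhood of a regular $\eta_0$ on which $\Phi(\lambda,\cdot)$ is constant for all $\lambda$. For $f$ supported in $\mathcal U$, the left side of \eqref{series} is $\Phi(\lambda,\eta_0)\int f$. The coefficients of a convergent Laurent series are unique. So each $b_\nu$ is almost everywhere constant on $\mathcal U$, and these constants are the coefficients of $\Phi(\lambda,\eta_0)$. This proves (2).

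If $\rho$ is a character, then $\Theta_{\tilde\rho}$ is locally constant. Integration along the fibres of a submersion preserves test functions, so $b_\nu$ is locally constant on the regular set. This gives \eqref{main} at every regular point. Applying it to $|\tilde\rho|$ gives absolute convergence.
\end{proof}

\subsection{Reducibility}
Take $\tG=G$, with $P$ maximal, $\tw\notin M$, and $\rho$ square-integrable. Put $\lambda=s\tilde\alpha$, with $\tilde\alpha$ the fundamental weight of $P$.

\begin{cor}
Exactly one of the following holds, for some $c\neq0$.
\begin{enumerate}
\item $I_0$ is irreducible, and $\Res_{s=0}\Phi(s\tilde\alpha,\cdot)=c\,\Theta_{I_0}$.
\item $I_0=\pi^+\oplus\pi^-$, the function $\Phi(s\tilde\alpha,\cdot)$ is regular at $s=0$, and $\Phi(0,\cdot)=c\,(\Theta_{\pi^+}-\Theta_{\pi^-})$.
\end{enumerate}
\end{cor}

\begin{proof}
By Harish-Chandra's theory (\cite{Si}, \cite{Wa1}), either $A_{s\tilde\alpha}(1)$ has a simple pole at $0$ and $I_0$ is irreducible, or it is regular there and acts by opposite nonzero scalars on the two summands of $I_0$. In the first case its residue is a scalar. Now take traces.
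\end{proof}

Thus, for every reductive group, the integral \eqref{main} decides reducibility. Together with van Dijk's formula \cite{vD} for $\Theta_{I_0}$, it gives the characters of both constituents, once $c$ is known.

\section{The classical case}\label{classsec}

\subsection{Set-up}
We are in case (A), with $n=n_1+n_2$. Identify $\tG$ with the set of invertible matrices $\eta$, on which $G$ acts by $g\cdot\eta\cdot g'=g\,\eta\,{}^t\bar g'^{-1}$. The element $\theta$ is the matrix $J_n$. We view $\eta$ as the form $(v,v')\mapsto v\,\eta\,{}^t\bar v'$ on row vectors.

\begin{defn}
Let $W\in\Gr_{n_2}$ be nondegenerate for $\eta$. Write $\eta_W$ for the restriction of $\eta$ to $W$, and $\eta^W$ for its restriction to $\{v\mid\eta(v,W)=0\}$. We compute $|\det\eta_W|$ in a basis of the lattice $W\cap\OO_E^n$.
\end{defn}

Let $P$ be the standard parabolic subgroup of type $(n_1,n_2)$, and let $\tw$ be the matrix $\diag(J_{n_1},J_{n_2})$. Then $N_w=N$, and
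\[
C=\left\{\begin{pmatrix}a&b\\c&e\end{pmatrix}\ \middle|\ \det e\neq0\right\},\qquad
\tm\begin{pmatrix}a&b\\c&e\end{pmatrix}=\diag(a-be^{-1}c,\ e).
\]
Send $Px$ to the span $W$ of the last $n_2$ rows of $x$. This identifies $X_\eta$ with the set of nondegenerate $W$, and $\tm(x\eta x^{-1})$ with the pair $(\eta^W,\eta_W)$.

\begin{prop}\label{jacA}
We have $d\mu_\eta=|\det\eta|^{n_2/2}\,|\det\eta_W|^{-n/2}\,dW$. For $\lambda=(0,-s)$ we have $e^{\langle\lambda,\nu_\eta\rangle}=|\det\eta_W|^s$.
\end{prop}

\begin{proof}
The cell $C$ is open. In the coordinates $n\tw p$, Haar measure is $\delta_P(p)\,d_lp\,dn$. So $dc=\delta_P(m)^{-1/2}d\eta$. Let $k\eta k^{-1}\in C$, with $k\in K$, and write $m=(m_1,m_2)$. Then $|\det m_2|=|\det\eta_W|^{-1}$ and $|\det m_1m_2|=|\det\eta|^{-1}$. Substitute these in $\delta_P(m)=|\det m_1|^{n_2}|\det m_2|^{-n_1}$.
\end{proof}

\subsection{The formula}
\begin{thm}\label{forms}
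For $i=1,2$, let $\tau_i$ be an irreducible tempered $\theta$-stable representation of $\GL_{n_i}(E)$. Put $\tau=\tau_1\times\tau_2$ and $\epsilon=\omega_{\tau_1}(-1)^{n_2}\omega_{\tau_2}(-1)^{n_1}$. With Whittaker extensions throughout, we have for almost every $\eta$
\[
\Theta_{\tilde\tau}(\eta)=\epsilon\,|\det\eta|^{\frac{n_2}2}\lim_{s\to0}\gamma(s,\tau_2\times\tau_1^\vee,\psi_E)\int_{\Gr_{n_2}}\Theta_{\tilde\tau_1}(\eta^W)\,\Theta_{\tilde\tau_2}(\eta_W)\,|\det\eta_W|^{s-\frac n2}\,dW .
\]
The integral is summed over the level sets of $|\det\eta_W|$. It converges for $\mathrm{Re}(s)>0$, and continues rationally.
\end{thm}

\begin{proof}
Take $\tilde\rho=\tilde\tau_1\otimes\tilde\tau_2$ and $\lambda=(0,-s)$. By Theorem \ref{general} and Proposition \ref{jacA}, it suffices to show that $\epsilon\,\gamma(s,\tau_2\times\tau_1^\vee,\psi_E)A_\lambda(\theta)$ fixes $\Omega$. Lemma \ref{holo} then finishes the proof.

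Put $u_0=\left(\begin{smallmatrix}0&1_{n_2}\\1_{n_1}&0\end{smallmatrix}\right)$. Multiplying matrices gives
\[
J_n=\diag(1_{n_2},(-1)^{n_2}1_{n_1})\,u_0\,\tw,\qquad
\theta(u_0)=\diag((-1)^{n_2}1_{n_1},(-1)^{n_1}1_{n_2})\,u_0^{-1}.
\]
Let $\Sigma\varphi(y)$ be $\tilde\rho(\tw)\varphi(\theta(y))$, with its two tensor factors exchanged. Then $\Sigma$ maps $I_\lambda$ to $\tau_2|\cdot|^s\times\tau_1$. The first identity gives $A_\lambda(\theta)=\omega_{\tau_1}(-1)^{n_2}\mathcal M\circ\Sigma$. The second gives $\Omega\circ\Sigma=\epsilon\,\Omega$, since $\theta$ preserves $\psi_U$ and each $\tilde\tau_i(\theta)$ fixes the Whittaker functional. By \eqref{LC},
\[
\gamma(s,\tau_2\times\tau_1^\vee,\psi_E)\,\Omega\circ A_\lambda(\theta)=\Omega\circ\Sigma=\epsilon\,\Omega .\qedhere
\]
\end{proof}

Now let $\phi=\phi_1\oplus\phi_2$ be a tempered parameter of a quasisplit classical group $H$, with each $\phi_i$ conjugate self-dual of the same sign as $\phi$. Then $\phi_i$ is a parameter of a simple datum $H_i$ for $\GL_{n_i}(E)$. All elliptic endoscopic groups of $H$ arise as $H_1\times H_2$ in this way. By \eqref{ECR}, the three twisted characters in Theorem \ref{forms} are $\Tran S\Theta_\phi$, $\Tran S\Theta_{\phi_1}$ and $\Tran S\Theta_{\phi_2}$. So the theorem expresses $S\Theta_\phi$ through $S\Theta_{\phi_1}$ and $S\Theta_{\phi_2}$. When $\phi$ is discrete, the gamma factor is finite and nonzero at $0$. By iteration, every discrete stable character of $H$ is an explicit integral of twisted characters of square-integrable representations of general linear groups.

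\section{The cyclic case}\label{cycsec}

\subsection{Set-up}
We are in case (B), with $[E:F]=d$ and $n=md$. Here $\tG$ is the set of $\sigma$-semilinear bijections $\eta=h\sigma$ of the space $V=E^n$ of column vectors. The characteristic polynomial of $\eta^d$ has coefficients in $F$. For regular $\eta$ it defines a conjugacy class $\mathcal N\eta$ in $\GL_n(F)$.

\begin{defn}
Call $W\in\Gr_m$ \emph{cyclic} if $V=W\oplus\eta W\oplus\dots\oplus\eta^{d-1}W$. In this case let $g_W\in\GL(W)$ be $\eta^d|_W$ followed by the projection to $W$. Put
\[
|D(W)|=|\det(\underline w,\eta\underline w,\dots,\eta^{d-1}\underline w)|,
\]
where $\underline w$ is a basis of $W\cap\OO_E^n$.
\end{defn}

Let $P$ be the stabilizer of the standard flag $V_1\subset\dots\subset V_d$, with $\dim V_i=im$. Let $\tw=w\sigma$, where the permutation matrix $w$ sends the $i$th block to the $(i+1)$st, cyclically. Then $N_w$ is the first block row of $N$. The cell $C$ consists of the $c$ with $V_{i+1}=V_1\oplus cV_i$ for all $i<d$. In block form, $c=h\sigma$ has $h_{ij}=0$ for $i\geq j+2$, and each $h_{j+1,j}$ is invertible.

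Send $Px$ to $W=x^{-1}V_1$. This identifies $X_\eta$ with the set of cyclic $W$, since the rest of the flag is determined by $W$. The element $\tm(c)$ consists of the maps $V_i/V_{i-1}\to V_{i+1}/V_i$ induced by $c$, together with the map $V/V_{d-1}\to V/cV_{d-1}\cong V_1$. Hence the restriction of $\tm(x\eta x^{-1})^d$ to $V_1$ is conjugate to $g_W$.

\subsection{The Jacobian}
\begin{prop}\label{jacB}
We have $d\mu_\eta=|\det h|^{m(d-1)/2}\,|D(W)|^{-m}\,dW$. For $\lambda_i=(d-i)s$ we have $e^{\langle\lambda,\nu_\eta\rangle}=|D(W)|^s$.
\end{prop}

\begin{proof}
Let $c=h\sigma=n\tw p$, and put $t_j=|\det p_{jj}|$. For $j<d$ we have $t_j=|\det h_{j+1,j}|$, and so
\[
|D(V_1)|=\prod_{j<d}t_j^{\,d-j}.
\]
This proves the second statement.

Write $d^+$ for additive measure on matrix entries. We have $d_lp=\prod t_j^{-m(d-j+1)}d^+p$ and $\delta_P(p)=\prod t_j^{m(d+1-2j)}$. So $dc=|\det h|^{-m(d+1)/2}d^+p\,dn$. For $j<d$, block row $j+1$ of $h$ is block row $j$ of $\sigma(p)$. The first block row of $h$ is $(n_{12},\dots,n_{1d},1)\,\sigma(p)$. Therefore
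\begin{equation}\label{dc}
dc=|\det h|^{-m(d+1)/2}\prod_{j<d}t_j^{-m}\cdot\prod_{i\leq j+1}d^+h_{ij}.
\end{equation}

Let $Q$ be the stabilizer of $V_1$, and put $Y=\ol N\cap Q$. The map $(y,c)\mapsto y^{-1}cy$ is injective on $Y\times C$, and its image has full measure in $\tG$. Its Jacobian does not depend on $y$. The Lie algebra of $Y$ consists of the $Z$ whose blocks $Z_{ab}$ vanish unless $a>b\geq2$. At $y=1$ the differential sends $Z$ to $h\sigma(Z)-Zh$. For $i\geq j+2$, the $(i,j)$ block of this matrix is $-Z_{i,j+1}h_{j+1,j}$ plus terms involving only the block columns of $Z$ of index at most $j$. So the Jacobian in the directions transverse to $C$ is $\prod_{j<d}t_j^{m(d-1-j)}$. Combining this with \eqref{dc} and $d\eta=|\det h|^{-md}d^+h$, we get
\[
dc\,dy=|\det h|^{m(d-1)/2}\,|D(V_1)|^{-m}\,d\eta .
\]
Conjugation by $Y$ preserves $|\det h|$ and $|D(V_1)|$.

Finally, the function $x\mapsto\int_C\Psi(x^{-1}cx,Px)\,dc$ transforms by $\delta_P$ on the left. So its integral over $K$ may be computed by integrating first over $Y$, and then over $Q\bs G=\Gr_m$. Comparison with \eqref{disint} gives the formula for almost all $\eta$. By continuity it holds for all regular $\eta$.
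\end{proof}

\subsection{The formula}
Let $\tau$ be an irreducible tempered representation of $\GL_m(E)$, and let $\pi$ be its automorphic induction to $\GL_n(F)$. Put $\tau_i=\tau\circ\sigma^{1-i}$ and
\[
C_\tau(s)=\omega_\tau(-1)^{m(d-1)}\prod_{i=1}^{d-1}\gamma\big((d-i)s,\tau_{i+1}\times\tau^\vee,\psi_E\big).
\]

\begin{thm}\label{cyclic}
For almost every $\eta=h\sigma$, and for every regular $\eta$ if $m=1$,
\[
\Theta_\pi(\mathcal N\eta)=|\det h|^{\frac{m(d-1)}2}\lim_{s\to0}C_\tau(s)\int_{\Gr_m}\Theta_\tau(g_W)\,|D(W)|^{s-m}\,dW .
\]
The integral is summed over the level sets of $|D(W)|$. It converges for $\mathrm{Re}(s)>0$, and continues rationally.
\end{thm}

\begin{proof}
The base change of $\pi$ is $\Pi=\tau_1\times\dots\times\tau_d$. By \eqref{ECR}, the left side is $\Theta_{\tilde\Pi}(\eta)$ for the Whittaker extension. Extend $\rho=\tau_1\otimes\dots\otimes\tau_d$ to $\tM$ by
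\[
\tilde\rho(\tw)(v_1\otimes\dots\otimes v_d)=v_d\otimes v_1\otimes\dots\otimes v_{d-1}.
\]
The trace of a cyclically permuted tensor product of operators is the trace of their composite. So $\Theta_{\tilde\rho}(\tm)=\Theta_\tau(\tm^d|_{V_1})$.

Take $\lambda_i=(d-i)s$. This lies in $\mathcal D$ for $\mathrm{Re}(s)>0$. By \eqref{Adef}, $A_\lambda(\sigma)=\mathcal M\circ\Sigma$, where $\Sigma\varphi(y)=\varphi(\sigma^{-1}(y))$. The map $\Sigma$ preserves $\Omega$, and sends $I_\lambda$ to
\[
\tau_2|\cdot|^{(d-1)s}\times\dots\times\tau_d|\cdot|^{s}\times\tau_1 .
\]
By \eqref{LC}, $C_\tau(s)A_\lambda(\sigma)$ fixes $\Omega$. Now apply Lemma \ref{holo}, Theorem \ref{general} and Proposition \ref{jacB}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{closed}]
The algebra $F[g]$ is a field, and its norm to $F$ sends $g$ to $\det g$. By class field theory, $g$ is a norm from $E\otimes_FF[g]$. So $h$ exists.

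If $D(v)=0$ with $v\neq0$, then the vectors $\eta^iv$ span a proper $\eta$-stable subspace. The characteristic polynomial of $\eta^n$ on this subspace lies in $F[t]$, which contradicts ellipticity. So every line is cyclic, and we may put $s=0$ in Theorem \ref{cyclic}.

Applying $\eta$ to $v\wedge\eta v\wedge\dots\wedge\eta^{n-1}v$ gives
\[
g_{Ev}=(-1)^{n-1}\det h\cdot\sigma(D(v))/D(v).
\]
The sign cancels the sign in $C_\chi(0)$. Since $|D(v)|$ is homogeneous of degree $n$, the integral over $\mathbb P^{n-1}(E)$ may be computed on the chart $v=(1,x)$.
\end{proof}

\section{The stable transfer operator}\label{kersec}

We now write the operator $\II$ as an integral over $U$ whose weight does not depend on $\pi$. Let $G=\GL_n(L)$, and let $(\theta,\omega)$, $\pi$ and $\II$ be as in Section \ref{ident}.

\subsection{The Bessel functional}
\begin{defn}
Let $B$ be an operator on $\pi$ of the form $BW=\sum_i\langle W,W_i'\rangle W_i$, with a finite sum. Put
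\[
\mathcal J(B)=\sum_iW_i(1)\ol{W_i'(1)},\qquad B_p=\pi(p)B\pi(p)^{-1}.
\]
\end{defn}

\begin{lemma}\label{bessel}
We have
\begin{enumerate}
\item $\tr B=\int_{U\bs\PP}\mathcal J(B_p)\,dp$, and the integral converges absolutely;
\item $\mathcal J(B)=\int_U^{\rm st}\tr(\pi(u)B)\,\ol{\psi_U(u)}\,du$;
\item $\mathcal J(B\II)=\mathcal J(B)=\mathcal J(B\II^{-1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\mathcal J(B_p)=\sum W_i(p)\ol{W'_i(p)}$, the first statement is \eqref{inner}. The second is \eqref{LM}. As $\II$ is unitary, replacing $B$ by $B\II^{\pm1}$ replaces $W_i'$ by $\II^{\mp1}W_i'$. This does not change its value at $1$.
\end{proof}

\subsection{Twisted and ordinary characters}
Define $\GG^\theta$ by \eqref{Gop}, with $pk\,g\,(pk)^{-1}$ replaced by $pk\,g\,\theta(pk)^{-1}$.

\begin{thm}\label{inv}
We have $\Theta_\pi=\GG\,\Theta^\II_\pi$ almost everywhere. If $\omega=1$, we also have $\Theta_\pi^\II=\GG^\theta\,\Theta_\pi$ almost everywhere.

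More precisely, for almost every $g$ the integral over $K$ agrees almost everywhere with a locally constant function of $(u,p)$. The integral of this function over $U$ stabilizes, and the integral over $U\bs\PP$ converges absolutely. If $\pi$ is supercuspidal, both may be taken over compact sets.
\end{thm}

\begin{proof}
Let $g_0$ be regular. By Lemma \ref{avg}, the operator $B=\ol\pi(g)$ is constant on a neighborhood $\mathcal U$ of $g_0$. It commutes with $K$ and has finite rank, so it is of the form above. Its trace is $\Theta_\pi(g_0)$. For $f\in C_c^\infty(\mathcal U)$, local integrability of $\Theta_\pi^\II$ gives
\[
\int f(g)\int_K\Theta_\pi^\II\big(u\,pk\,g\,(pk)^{-1}\big)\,dk\,dg=\tr\big(\pi(u)B_p\II\big)\int f .
\]
By Fubini's theorem, for almost every $g\in\mathcal U$ the integral over $K$ equals $\tr(\pi(u)B_p\II)$ for almost every $(u,p)$. By Lemma \ref{bessel}, the integral over $U$ is $\mathcal J(B_p\II)=\mathcal J(B_p)$, and the integral over $U\bs\PP$ is $\tr B$.

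For the second formula take $B=\ol{\tilde\pi}(g\theta)$, whose trace is $\Theta^\II_\pi(g)$. Then
\[
B_p\II^{-1}=\int_K\pi\big(pk\,g\,\theta(pk)^{-1}\big)\,dk,
\]
and the same argument applies, using $\mathcal J(B_p\II^{-1})=\mathcal J(B_p)$.

If $\pi$ is supercuspidal, its matrix coefficients have compact support on $U$, and its Whittaker functions have compact support on $U\bs\PP$.
\end{proof}

Theorem \ref{kernel} follows from Theorem \ref{inv} and \eqref{ECR}.

\subsection{Two complements}
We first give the form of the transfer on test functions. Let $f\in C_c^\infty(G)$. Let $S\subset U\bs\PP$ be compact and open, and lift it continuously to $\PP$. For a compact open subgroup $U_1\subset U$ put
\[
f_S(y)=\int_S\int_{U_1}f(p^{-1}u^{-1}yp)\,\ol{\psi_U(u)}\,du\,dp .
\]

\begin{cor}
One can choose $U_1$, depending only on $f$, $S$ and $\omega$, so that the twisted endoscopic transfers $f_S^H$ satisfy
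\[
\lim_S S\Theta_\phi(f_S^H)=\tr\pi_\phi(f)
\]
for every tempered $\phi$, as $S$ exhausts $U\bs\PP$.
\end{cor}

\begin{proof}
Put $\pi=\pi_\phi$. The operators $\pi(f)_p\II$, for $p\in S$, are bi-invariant under an open subgroup which does not depend on $\phi$. So one $U_1$ computes all the stable integrals. Then
\[
S\Theta_\phi(f_S^H)=\tr(\pi(f_S)\II)=\int_S\mathcal J(\pi(f)_p)\,dp,
\]
and Lemma \ref{bessel}(1) applies.
\end{proof}

Next let $H_1\times H_2$ be an elliptic endoscopic group of a classical group $H$, as in Section \ref{classsec}. Write $\mathrm{Ind}$ for van Dijk's formula \cite{vD}, which computes a parabolically induced character as a finite sum.

\begin{cor}
For all tempered $\phi_1,\phi_2$ we have, almost everywhere,
\[
\Tran S\Theta_{\phi_1\oplus\phi_2}=\GG^\theta\,\mathrm{Ind}\big(\GG\Tran S\Theta_{\phi_1}\otimes\GG\Tran S\Theta_{\phi_2}\big).
\]
\end{cor}

\begin{proof}
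We have $\pi_{\phi_1\oplus\phi_2}=\pi_{\phi_1}\times\pi_{\phi_2}$. Apply Theorem \ref{inv} three times.
\end{proof}

This is the stable transfer from $H_1\times H_2$ to $H$. It is longer than Theorem \ref{forms}, but it contains no gamma factor.

\section{Final character formulas}\label{final}

\subsection{Descent}
Let $E/F$ be cyclic of degree $d$, with character $\omega$ as in case (C). Let $\pi$ be a unitary supercuspidal representation of $\GL_n(F)$, with base change $\pi_E$. The automorphic induction of $\pi_E$ is
\[
\pi'=\pi\times(\pi\otimes\omega)\times\dots\times(\pi\otimes\omega^{d-1}).
\]
Theorem \ref{kernel} computes $\Theta_{\pi'}$ from $\Theta_{\pi_E}$. Write $\mathfrak m\subset\mathfrak{gl}_{nd}$ for the block diagonal subalgebra.

\begin{prop}\label{descent}
Let $g_1,\dots,g_d\in\GL_n(F)$ be regular, with $\omega(\det g_i)=\zeta$ for all $i$. Suppose that all eigenvalues of $g_i$ have absolute value $r_i$, and that the $r_i$ are distinct. Put $g=\diag(g_1,\dots,g_d)$. Then
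\[
\prod_{i=1}^d\Theta_\pi(g_i)=\frac{|\det(1-\Ad g;\mathfrak{gl}_{nd}/\mathfrak m)|^{1/2}}{d!\,\zeta^{d(d-1)/2}}\,\Theta_{\pi'}(g).
\]
\end{prop}

\begin{proof}
Van Dijk's formula for $\Theta_{\pi'}(g)$ is a sum over the conjugacy classes of $\GL_n(F)^d$ lying in the class of $g$. A supercuspidal character vanishes at an element whose eigenvalues do not all have the same absolute value \cite{De}. So only the $d!$ permutations of $(g_1,\dots,g_d)$ contribute, and their contributions are equal.
\end{proof}

The condition that the $r_i$ be distinct can be met by scaling the $g_i$ by norms from $E$, on which $\omega_\pi$ is determined by $\pi_E$. So on each coset of $\ker(\omega\circ\det)$, the proposition gives both $\Theta_\pi(g_0)^d$ and $\Theta_\pi(g)\Theta_\pi(g_0)^{d-1}$. Hence it gives $\Theta_\pi$ on that coset, after the choice of one $d$th root. Some choice is unavoidable, because $\pi$ and $\pi\otimes\omega$ have the same base change.

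\subsection{Supercuspidal characters}
\begin{thm}\label{all}
Let $\pi$ be a unitary supercuspidal representation of $\GL_n(F)$, with parameter $\phi$.
\begin{enumerate}
\item Suppose that $\phi$ is induced from a character $\chi$ of $E^\times$, where $E/F$ is a tower of $r$ cyclic extensions. Then $\Theta_\pi$ is obtained from $\chi$ by $r$ applications of $\GG\circ\Tran$. Such an $E$ exists whenever the projective image of $\phi$ is nilpotent.
\item In general, $\Theta_\pi$ is obtained from a character of the multiplicative group of a finite extension of $F$ by finitely many applications of $\GG\circ\Tran$ and of Proposition \ref{descent}.
\end{enumerate}
\end{thm}

\begin{proof}
For (1), apply Theorem \ref{kernel}(C) at each step of the tower. If the projective image is nilpotent, then an unramified twist of $\phi$ has finite nilpotent image. An irreducible representation of a finite nilpotent group is induced from a character of a subgroup, and every subgroup is subnormal.

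For (2), we use induction on the order of the projective image of $\phi$, which is finite and solvable. If it is trivial then $n=1$. Otherwise it has a cyclic quotient of prime order, corresponding to an extension $E/F$. By Clifford theory, either $\phi$ is induced from an irreducible parameter $\phi'$ over $E$, or its restriction $\phi'$ to $E$ is irreducible. In both cases $\phi'$ has smaller projective image. Use Theorem \ref{kernel}(C) in the first case, and Proposition \ref{descent} in the second.
\end{proof}

Every irreducible parameter becomes a sum of parameters of type (1) over a finite tame extension. So the part of the theory that is free of choices is the wild part. Combining (1) with van Dijk's formula and $\GG^\theta$, we also obtain the stable character of a classical group, for every tempered parameter which is a sum of parameters of type (1).

\subsection{Examples}
Let $E/F$ be quadratic, and let $\chi$ be a unitary character of $E^\times$ with $\chi\neq\chi\circ\sigma$. Let $\pi$ be the corresponding supercuspidal representation of $\GL_2(F)$. We write $\doteq$ for equality up to a constant independent of $\chi$ and of the group element.

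\subsubsection{The Gelfand--Graev formula}
By \cite{LL}, $\Theta^\II_\pi(y)$ vanishes unless $y$ has eigenvalues $t,\sigma(t)\in E^\times$. In that case
\[
\Theta^\II_\pi(y)\doteq\omega(y_{21})\,\frac{|\det y|^{1/2}}{|(t-\sigma(t))^2|^{1/2}}\,\big(\chi(t)+\chi(\sigma(t))\big).
\]
In \eqref{Gop} write $p=\diag(a,1)$ and $u=\left(\begin{smallmatrix}1&ax\\0&1\end{smallmatrix}\right)$. The integral over $a$ is the Fourier transform of $\omega$, which is a multiple of $\omega(x)|x|^{-1}$. Multiplying $y$ on the left by $\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$ fixes $y_{21}$ and adds $xy_{21}$ to the trace. So for regular $g$ not conjugate into $E^\times$, Theorem \ref{kernel} becomes
\[
\Theta_\pi(g)\doteq|\det g|^{1/2}\int_{N_{E/F}(t)=\det g}\chi(t)\,\frac{\omega(\tr t-\tr g)}{|\tr t-\tr g|}\,dt .
\]

\subsubsection{Depth zero}
Suppose that $E/F$ is unramified, $\chi$ is tamely ramified, and $\psi$ has conductor $\OO_F$. Let $\varpi$ be a uniformizer of $F$, and $q$ the size of its residue field. Take $h=\left(\begin{smallmatrix}0&\varpi\\1&0\end{smallmatrix}\right)$, so that $\eta^2=\varpi$ and $D(1,x)=1-\varpi N_{E/F}(x)$. Then
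\[
\int_E\frac{dx}{|D(1,x)|_E}=2,\qquad|\det h|_E^{1/2}=q^{-1},\qquad\gamma\Big(0,\frac{\chi\circ\sigma}\chi,\psi_E\Big)=\chi(-1)\,q .
\]
The right side of Theorem \ref{closed} is locally constant near this $h$. So $\Theta_\pi(g)=2\chi(\varpi)=-2\,\omega_\pi(\varpi)$ for regular elliptic $g$ near $\varpi$. This agrees with the Jacquet--Langlands correspondence, since $\pi$ matches a two-dimensional representation of the unit group of the quaternion algebra.

\end{document}
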